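\documentclass{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nnz}{\mathrm{nnz}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\LPN}{\mathrm{LPN}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\expect}{\mathbf{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumptionD}{Assumption D}
\newtheorem*{assumptionL}{Assumption L}

\begin{document}

\title{How to Fake an Entire Gaussian Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Can a matrix pass for Gaussian with an algorithm that reads all of its entries, and still be cheap to multiply by? We show that it can, provided that one of two classical problems is exponentially hard: decoding random linear codes, or finding short vectors in worst-case lattices on a quantum computer. For every constant $C$ and every $n\le m^C$ we construct a random $m\times n$ matrix $M$ that no circuit of size $m^C$ can tell from a matrix of i.i.d.\ Gaussians at a prescribed precision. The product $Mx$ takes $\tilde O(m+\nnz(x)\, m^{1-\delta})$ time, where $\delta>0$ depends on $C$. In particular, any polynomial-time algorithm that uses an $n\times n$ Gaussian matrix can have each of its matrix-vector products answered in truly subquadratic time, even if it chooses the vectors adaptively. The previously published real matrix with such a guarantee rests on a new conjecture about Kac's walk. Ours is built from matrices of small integers that have low rank modulo a large prime power.
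\end{abstract}

\section{Introduction}

Many randomized algorithms are analyzed for a Gaussian matrix $G$ and then run with something faster. Usually the substitute needs a new proof for each application. Kapralov, Potluru and Woodruff~\cite{KPW} asked for a substitute that inherits every proof. Their CountGauss transform takes a fixed $n\times d$ matrix $X$ and, in $O(\nnz(X))+\tilde O(m^2d^3)$ time, produces a matrix close to $GX$ in total variation distance. Here $m$ is the number of rows of $G$, and $\nnz(X)$ counts the non-zero entries of $X$.

This is useful when $X$ has few columns, all fixed in advance. It does not cover an algorithm that embeds a long stream of points, or one that alternates products with $G$ and $G^T$, choosing each vector after seeing the last answer. Such an algorithm can learn the whole matrix, so the whole matrix has to look Gaussian.

Vaikuntanathan and Zamir~\cite{VZ} proposed to ask only that it look Gaussian to efficient algorithms. A pseudorandom matrix that comes with a fast multiplication procedure is called \emph{trapdoored}. Over finite fields, trapdoored matrices follow from the hardness of learning parity with noise (LPN)~\cite{VZ,BN}. Over the reals, \cite{VZ} instead conjectures that a short run of Kac's walk is indistinguishable from a random rotation. This conjecture has been verified for low-degree polynomial tests~\cite{PSV}, but it is not known to follow from an established assumption. We construct real trapdoored matrices from assumptions about codes and lattices.

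\subsection{Our Results}

{\bf A New Randomized Transform.}
For every constant $C$ we give a matrix $M$ that looks Gaussian to all circuits of size $m^C$, and for which $Mx$ takes $\tilde O(m+\nnz(x)\,m^{1-\delta})$ time. The direct method takes $\nnz(x)\,m$ time. We get $\delta=\Omega(1/\log C)$ if decoding random linear codes is exponentially hard. We get $\delta=\Omega(1/C)$ under a \emph{worst-case} assumption on lattices. For a square matrix, both $Mx$ and $M^Ty$ take $\tilde O(n^{2-\delta})$ time. For a matrix with at most $m^\delta$ columns, $Mx$ takes time nearly linear in the size of the output.

\medskip\noindent
{\bf Black-Box Replacement.}
Our matrix can be substituted into any polynomial-time algorithm that uses finite-precision products with $G$ and $G^T$. The queries may be adaptive, and the analysis of the algorithm need not be reopened.

\medskip\noindent
{\bf Nonnegative Matrix Factorization and Support Vector Machines.}
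The applications in~\cite{KPW} need the product $GX$. For $n,d\le\poly(m)$ we fake it in $\tilde O(\nnz(X)\,m^{1-\delta}+md)$ time. The cost per non-zero entry is higher than that of CountGauss, but the additive term $m^2d^3$ drops to the size of the output.

\medskip\noindent
{\bf Limitations.}
We do not reach the near-linear time for square matrices that the Kac walk conjecture would give. Our exponent $\delta$ is small, and it shrinks as $C$ grows. The algorithm uses fast rectangular matrix multiplication, and we make no claim that it is practical.

\section{A New Randomized Transform}\label{sec:transform}

Two distributions are \emph{$S$-indistinguishable} if every randomized Boolean circuit of size at most $S$ accepts them with probabilities that differ by at most $1/S$. Either of the following assumptions suffices for our result.

\begin{assumptionD}[Decoding random linear codes]
There is $\gamma>0$ such that the following holds for all large $k$ and all $w$ with $\sqrt k\le w\le k/100$. If $H\in\F_2^{2k\times 3k}$ is uniform and $e\in\F_2^{3k}$ is uniform of Hamming weight $w$, then $(H,He)$ is $2^{\gamma w}$-indistinguishable from uniform.
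\end{assumptionD}

For a lattice $L$, let $\lambda_i(L)$ be the least radius within which $L$ has $i$ linearly independent vectors.

\begin{assumptionL}[Worst-case lattice problems]
There is $\gamma>0$ such that, for all large $k$, no quantum circuit of size $2^{\gamma k}$ solves the following problem with probability $2/3$ on every input. Given a basis of a full-rank lattice $L\subseteq\Z^k$ with $k^2$-bit entries, find $k$ linearly independent vectors of $L$ of length at most $k^2\lambda_k(L)$.
\end{assumptionL}

Both assumptions say that the known algorithms are optimal up to the constant in the exponent; see~\cite{CS} for decoding and~\cite{Regev,ABB} for lattices.

Write $[z]_p=2^{-p}\lfloor 2^pz\rfloor$, and apply this entrywise to matrices. Throughout, $G$ is an $m\times n$ matrix of independent $N(0,1)$ entries. The notation $\tilde O$ hides factors polynomial in the precision $p$ and in $\log(mn)$.

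\begin{theorem}\label{thm:main}
Suppose Assumption D or Assumption L holds. Then there are constants $c>0$ and $m_0$ with the following property. Let $m\ge m_0$, let $2\le C\le(\log m)^{1/4}$, and let $n,p\le m^C$. Put $\delta=c/\log C$ under Assumption D, and $\delta=c/C$ under Assumption L. In $\poly(m,n,p)$ time one can sample a rational $m\times n$ matrix $M$ and a data structure such that:
\begin{enumerate}
\item $[M]_p$ and $[G]_p$ are $m^C$-indistinguishable.
\item For every $x\in\Z^n$ with $\|x\|_\infty\le 2^p$, the data structure computes $Mx$ exactly in $\tilde O(m+\nnz(x)\,m^{1-\delta})$ time.
\item For every $y\in\Z^m$ with $\|y\|_\infty\le 2^p$, it computes $M^Ty$ exactly in $\tilde O(m^{3/2}+n\,m^{1-\delta})$ time.
\end{enumerate}
The multiplication algorithms are deterministic, and their time bounds hold in the worst case.
\end{theorem}

The proof is in Sections~\ref{sec:proof}--\ref{sec:lattices}. Note that $C$ may grow. Given any function $\delta(n)\to0$, we can let $C\to\infty$ slowly enough to get $n\times n$ matrices with multiplication time $\tilde O(n^{2-\delta(n)})$, against which every polynomial-size circuit has negligible advantage.

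We now describe the idea. Over $\F_q$, the LPN assumption says that a low-rank matrix plus noise looks uniform. Over the reals a low-rank part shows up in the singular values. So we keep the arithmetic modulo $q$ and regard the residues $F_{ij}=\langle a_i,s_j\rangle\bmod q$ as integers in $\{0,\dots,q-1\}$. The low rank seems to give only $Fx$ modulo $q$, which says nothing about its size.

However, if $a_i$ and $s_j$ have logarithmic dimension, then the same integer matrix $F$ has low rank modulo a power $q^\ell=m^{\Omega(1)}$. A sum of $q^{\ell-1}$ columns of $F$ has entries below $q^\ell$, so it is determined by its residue. We can therefore add up $m^{\Omega(1)}$ columns over the integers for about the price of one.

It remains to turn $F$ into a Gaussian matrix. We cannot afford to multiply by dense LPN noise, so we never add any. Instead we use the residues as the base-$q$ digits of longer numbers, and we let each entry be a sum of $r$ such numbers. The lower digits then supply the noise for the higher ones. The noise for the lowest digit lies below the working precision, so it can be left out of the product. The resulting entries look like sums of $r$ uniform variables, and changing an $O(1/\sqrt r)$ fraction of them makes them look Gaussian. That change is a sparse matrix.

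A sum of $r$ digits supplies a great deal of noise. We therefore need LPN to be hard only at a very small bias, and this is what allows a reduction from worst-case lattice problems with a constant modulus $q$.

\section{Preliminaries}\label{sec:prelim}

Logarithms are base $2$. Running times are for a word RAM with $O(\log(mn))$-bit words, and a vector is given as a list of its non-zero entries. Matrix entries given to a circuit are clipped to $[-m,m]$. This changes $G$ with probability at most $2mn\,e^{-m^2/2}$.

\begin{definition}
Let $q$ be prime and $0<\rho\le1$. A sample of $\LPN_q(k,\rho)$ with secret $s\in\F_q^k$ is a pair $(a,\xi)$, where $a\in\F_q^k$ is uniform. With probability $\rho$ the label $\xi$ is $\langle a,s\rangle$, and otherwise it is uniform in $\F_q$. The problem is \emph{$S$-hard} if $S$ samples with a common uniform secret are $S$-indistinguishable from $S$ uniform pairs.
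\end{definition}

We use two known results.

\begin{theorem}[Coppersmith~\cite{Cop}; see also~\cite{Wil14}]\label{thm:cop}
For $K\le N^{0.172}$ and a prime $P$, the product of an $N\times K$ matrix and a $K\times N$ matrix over $\F_P$ can be computed in $N^2\,\poly(\log NP)$ time.
\end{theorem}

By choosing $P$ large enough, we may apply this to integer matrices with entries of size $\poly(N)$.

\begin{theorem}[Sirazhdinov and Mamatov~\cite{SM}]\label{thm:clt}
The standardized sum of $r$ independent variables, each uniform on the same interval, is within total variation distance $O(1/\sqrt r)$ of $N(0,1)$.
\end{theorem}

\section{Application to Adaptive Algorithms}\label{sec:app}

Theorem~\ref{thm:main} promises nothing about the digits of $M$ beyond the $p$-th, so an application should see rounded products. For a matrix $A$, let $\mathcal O_A$ be the following oracle. It takes an integer vector with entries of magnitude at most $2^p$ and multiplies it by $A$ or $A^T$, as requested. It reports each coordinate $z$ of the result as $[z+u]_p$, with a fresh $u$ uniform in $[0,2^{-p})$. This is the usual randomized rounding.

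\begin{theorem}\label{thm:app}
Suppose Assumption D or Assumption L holds. For every constant $C\ge2$ there is $\delta>0$ such that, for all large $m$ and all $n,p\le m^C$, one can sample in polynomial time a matrix $M$ with these properties. The oracle $\mathcal O_M$ runs within the time bounds of Theorem~\ref{thm:main}, and every oracle circuit $\mathcal A$ of size at most $m^C$ satisfies
\[
\left|\Pr[\mathcal A^{\mathcal O_M}=1]-\Pr[\mathcal A^{\mathcal O_G}=1]\right|\le m^{-C}.
\]
\end{theorem}

\begin{proof}
Let $p'=2p+\lceil5C\log m\rceil$. Replacing any matrix $A$ by $[A]_{p'}$ moves each coordinate of a product by at most $m^C2^{p-p'}$. With the same $u$, the reported value changes with probability at most $m^C2^{2p-p'}\le m^{-4C}$. The circuit reads at most $m^C$ such values, so its acceptance probability changes by at most $m^{-3C}$.

Given $[A]_{p'}$, a circuit of size $m^{C'}$ with $C'=O(C)$ can simulate $\mathcal A$ with the oracle for $[A]_{p'}$. We may assume $C'\ge2C$. Take $M$ from Theorem~\ref{thm:main} with parameters $C'$ and $p'$. The total difference is at most $2m^{-3C}+m^{-C'}+2mn\,e^{-m^2/2}\le m^{-C}$.
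\end{proof}

The circuit may have the input and the correct answer built in, and may check its own output. For example, the algorithm of Damle and Sun~\cite{DS} for separable nonnegative matrix factorization returns the positions of the largest and smallest entries in each row of $GX$. A small circuit checks whether these include all the extreme columns of $X$. Hence the algorithm, run at precision $p$, has the same success probability with $M$ as with $G$, up to $m^{-C}$. The same reasoning applies to the margin of a support vector machine trained on projected data~\cite{PBMD}.

\section{Other Related Work}

{\bf Statistical substitutes.}
CountGauss~\cite{KPW} and products of Gaussian matrices~\cite{LiW} are compared with a Gaussian matrix in total variation distance. Fast Johnson--Lindenstrauss transforms~\cite{AC} preserve particular properties of it. These results need no assumption. Our matrix is described by $\tilde O(m+nm^{1-\delta})$ bits, so in the square case at moderate precision it is statistically far from Gaussian.

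\noindent
{\bf Trapdoored matrices.}
The constructions of~\cite{VZ,BN} from LPN achieve near-linear time over finite fields. Random walk constructions are studied in~\cite{PSV} over the reals and in~\cite{BJN} over finite fields.

\noindent
{\bf Online matrix-vector products.}
For an arbitrary matrix over a fixed finite semiring, table lookup saves logarithmic factors~\cite{Wil07}. Larsen and Williams~\cite{LW} save more over the Boolean semiring.

\noindent
{\bf Modulus amplification.}
Lifting residues to a higher prime power with low-degree polynomials goes back to Toda, Yao, and Beigel and Tarui; see~\cite{BT}. Chan and Williams~\cite{CW} combined it with grouping and rectangular matrix multiplication to count orthogonal pairs. Bj\"orklund and Kaski~\cite{BK} did the same for inner products modulo a prime. Claim~\ref{cl:rank} and Lemma~\ref{lm:fast} adapt this technique to a single sparse vector. What is new here is its use to obtain a pseudorandom real matrix, together with the digit argument of Lemma~\ref{lm:digits}.

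\noindent
{\bf Reductions.}
Claim~\ref{cl:noise} is a change of noise distribution of the kind used in~\cite{MW,BBH}. Section~\ref{sec:codes} follows the sample amplification of D\"ottling~\cite{Dot}. Section~\ref{sec:lattices} is Regev's reduction~\cite{Regev} with a small modulus and an exponential number of samples. Other exponential-time versions of that reduction appear in~\cite{ABB}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We derive Theorem~\ref{thm:main} from the following statement about LPN.

\begin{theorem}\label{thm:lpn}
There are absolute constants $c_0,c_1\ge1$ such that the following holds for all large $m$. Let $T\ge\max(m,n,p)$, and suppose that $\LPN_q(k,\rho)$ is $T^{c_0}$-hard. Let $\ell$ be a positive integer with
\begin{equation}\label{eq:conditions}
q\ell\le k,\qquad K:=\binom{k+q\ell}{q\ell}\le m^{1/20},\qquad R:=\left\lfloor q^{(\ell-1)/3}\right\rfloor\ge\frac{c_1q\sqrt{\log T}}{\rho}.
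\end{equation}
Then the conclusions of Theorem~\ref{thm:main} hold with $T$ in place of $m^C$ and $m/R$ in place of $m^{1-\delta}$.
\end{theorem}

We may assume that $m=h^2$ for an integer $h$, by rounding $m$ up and deleting the extra rows at the end. Rows are indexed by pairs $(i,g)\in[h]^2$. Put
\[
b=q^{\ell-1},\qquad r=3R^2,\qquad J=\lceil\log_q(2^pR^2)\rceil .
\]
By~\eqref{eq:conditions} we have $q^\ell\le2^{q\ell}\le K\le h^{1/10}$. It follows that $\log T\le R^2\le m^{1/30}$ and $J=O(p+\log m)$.

We identify $\F_q$ with $\{0,\dots,q-1\}$, and write $f(z)$ for the residue of an integer $z$ in this set.

\subsection{Adding many digits at once}

\begin{claim}\label{cl:rank}
There are maps $\phi,\psi:\F_q^k\to\{0,\dots,q^\ell-1\}^K$, computable in $\poly(K)$ time, such that for all $a$ and $s$,
\[
f(\langle a,s\rangle)\equiv\langle\phi(a),\psi(s)\rangle\pmod{q^\ell}.
\]
\end{claim}

\begin{proof}
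Let $\tau$ be the shift operator $(\tau f)(z)=f(z+1)$ on $q$-periodic integer-valued functions. Since $q$ is prime, $(\tau-1)^q=\tau^q-1+qP(\tau)$ for an integer polynomial $P$. Since $\tau^q=1$, the operator $(\tau-1)^{q\ell}=q^\ell P(\tau)^\ell$ vanishes modulo $q^\ell$.

Expanding $\tau^{a_ts_t}=(1+(\tau^{s_t}-1))^{a_t}$ for each $t\in[k]$ gives
\[
f(\langle a,s\rangle)=\sum_{\alpha\in\Z_{\ge0}^k}\ \underbrace{\prod_{t}\binom{a_t}{\alpha_t}}_{\phi_\alpha(a)}\cdot\underbrace{\Big(\prod_t(\tau^{s_t}-1)^{\alpha_t}f\Big)(0)}_{\psi_\alpha(s)} .
\]
Each $\tau^{s_t}-1$ is a multiple of $\tau-1$, so $q^\ell$ divides $\psi_\alpha(s)$ when $\sum_t\alpha_t\ge q\ell$. At most $K$ terms remain, and we reduce them modulo $q^\ell$.
\end{proof}

A \emph{digit matrix} with $n'$ columns has entries
\[
F_{(i,g),j}=f(\langle a_i,s_{g,j}\rangle),\qquad i,g\in[h],\ j\in[n'],
\]
for some vectors $a_i,s_{g,j}\in\F_q^k$. We store it through the vectors $\phi(a_i)$ and $\psi(s_{g,j})$.

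\begin{lemma}\label{lm:fast}
For $x\in\{0,1\}^{n'}$, the integer vector $Fx$ can be computed in $\tilde O(m+\nnz(x)\,m/b)$ time. For $y\in\{0,1\}^m$, the integer vector $F^Ty$ can be computed in $\tilde O(m^{3/2}+n'm/b)$ time.
\end{lemma}

\begin{proof}
A sum of at most $b$ entries of $F$ lies in $[0,q^\ell)$, so it equals its residue modulo $q^\ell$.

Split the support of $x$ into $\lceil\nnz(x)/b\rceil$ sets $I$ of size at most $b$. Let $\Phi$ be the $h\times K$ matrix with rows $\phi(a_i)$. For each $I$, form the $K\times h$ matrix $\Psi_I$ whose $g$-th column is $\sum_{j\in I}\psi(s_{g,j})$. This takes $O(bKh)=O(m)$ time. Compute $\Phi\Psi_I$ in $\tilde O(m)$ time by Theorem~\ref{thm:cop}, and reduce it modulo $q^\ell$. By Claim~\ref{cl:rank}, its $(i,g)$ entry is now exactly $\sum_{j\in I}F_{(i,g),j}$. Adding these results over all $I$ gives $Fx$.

For the transpose, split $[h]$ into $h'=\lceil h/b\rceil$ sets $I$ of size at most $b$. Note that $K\le h^{0.1}\le(h')^{0.172}$. For each $g$, form the $h'\times K$ matrix with rows $\sum_{i\in I}y_{(i,g)}\phi(a_i)$. Multiply it by the $K\times n'$ matrix with columns $\psi(s_{g,j})$, taking $h'$ columns at a time. Reduce the product modulo $q^\ell$ and add up its rows. This gives $\sum_iy_{(i,g)}F_{(i,g),j}$ for all $j$, in $\tilde O(hK+h'(n'+h'))$ time. Summing over the $h$ values of $g$ gives the bound.
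\end{proof}

\subsection{Lower digits hide higher digits}

Choose $a_1,\dots,a_h\in\F_q^k$ uniformly. For $0\le t<J$ and $u\in[r]$, let $F^{t,u}$ be an $m\times n$ digit matrix. All of these matrices use the same $a_i$, and all of their vectors $s_{g,j}$ are independent and uniform. Let $B$ have independent $\Bin(r,1/2)$ entries, and put
\[
W=\sum_{t=0}^{J-1}q^t\sum_{u=1}^rF^{t,u},\qquad V=2W+B .
\]
Let $V^*$ be obtained from $V$ by replacing every entry of every $F^{t,u}$ with an independent uniform digit. Its entries are independent, and each is a sum of $r$ independent variables uniform on $\{0,\dots,2q^J-1\}$. We will show that $V$ and $V^*$ are indistinguishable. We first convert LPN noise to binomial noise.

\begin{claim}\label{cl:noise}
If $c_1$ is large enough, there is a randomized map $\Lambda:\F_q\to\Z$ with a circuit of size $T^{O(1)}$ and the following property for every $v\in\F_q$. If $\xi$ equals $v$ with probability $\rho$ and is otherwise uniform, then $\Lambda(\xi)$ is within total variation distance $T^{-9}$ of $2v+\Bin(r,1/2)$.
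\end{claim}

\begin{proof}
Let $P_v$ be the law of $2v+\Bin(r,1/2)$, and let $\bar P$ be the average of the $P_v$. Define signed measures of total mass one by
\[
Q_\xi=\bar P+(P_\xi-\bar P)/\rho .
\]
Their average is $\bar P$, so their mixture under the stated law of $\xi$ is $\rho Q_v+(1-\rho)\bar P=P_v$.

We check that $Q_\xi$ is almost nonnegative. Let $\lambda=6\ln T$, and consider an integer $z$ with $|z-r/2|\le\sqrt{\lambda r}+2q$. By~\eqref{eq:conditions}, all the numbers $z-2v$ are within $2\sqrt{\lambda r}\le r/4$ of $r/2$. In this range, consecutive binomial coefficients have ratio $\exp(O(\sqrt{\lambda/r}))$. Hence for all $v$ and $\xi$,
\[
P_v(z)/P_\xi(z)\le\exp\big(O(q\sqrt{\lambda/r})\big)\le\exp(O(\rho/c_1))\le1+\rho .
\]
It follows that $P_\xi(z)\ge(1-\rho)\bar P(z)$, which means $Q_\xi(z)\ge0$.

By Hoeffding's inequality the remaining $z$ have $\bar P$-mass at most $2T^{-12}$. Since $Q_\xi\ge-\bar P/\rho$ and $1/\rho\le T$, the negative part of $Q_\xi$ has mass at most $2T^{-11}$. Let $\Lambda(\xi)$ be drawn from the normalized positive part of $Q_\xi$, with probabilities stored to $O(\log T)$ bits.
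\end{proof}

By averaging over $v$, if $\xi$ is uniform then $\Lambda(\xi)$ is within $T^{-9}$ of $2U+\Bin(r,1/2)$, where $U$ is a uniform digit.

\begin{lemma}\label{lm:digits}
Fix a constant $c_2$. If $c_0$ is large enough, every circuit of size $T^{c_2}$ distinguishes $V$ from $V^*$ with advantage at most $1/(2T)$.
\end{lemma}

\begin{proof}
There are $Jrhn\le T^5$ secret vectors, indexed by $(t,u,g,j)$. Each secret $s$ determines $h$ digits $f(\langle a_i,s\rangle)$. We go through the secrets in order of increasing $t$, and replace the digits of each one by independent uniform digits. This leads from $V$ to $V^*$.

Consider the step for $(t,u,g,j)$. It affects only the $h$ entries $((i,g),j)$. All digits in positions below $t$ are already uniform. In each of these entries, the contribution of $B$ and of the lower digits is therefore a sum of $r$ independent variables uniform on $\{0,\dots,2q^t-1\}$. These variables are independent across entries and independent of everything else. Each is $q^t$ times a fair bit, plus an independent variable uniform on $\{0,\dots,q^t-1\}$. So the entry can be written as
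\begin{equation}\label{eq:entry}
q^t(2v_i+B_i')+N_i+Y_i .
\end{equation}
Here $v_i$ is the digit being replaced, $B_i'\sim\Bin(r,1/2)$, and $N_i$ is a sum of $r$ variables uniform on $\{0,\dots,q^t-1\}$. The term $Y_i$ is the contribution of the other digits in positions $t$ and above. The variables $B_i'$ and $N_i$ are independent of each other and of everything else.

Now suppose we are given pairs $(a_i,\xi_i)$ for $i\in[h]$, which are either LPN samples or uniform. We build a matrix using these $a_i$, sampling all other secrets and random variables ourselves, and we put $\Lambda(\xi_i)$ in place of $2v_i+B_i'$ in~\eqref{eq:entry}. By Claim~\ref{cl:noise}, LPN samples give the distribution before the step and uniform pairs give the distribution after it, each up to total variation distance $hT^{-9}$.

This reduction has size $T^{O(1)}$. For large $c_0$, each step therefore contributes at most $T^{-c_0}+2hT^{-9}$ to the advantage. The sum over all steps is at most $T^{5-c_0}+2T^{-3}\le1/(2T)$.
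\end{proof}

\subsection{A sparse correction}

Define
\[
\chi(v)=\frac{v-rq^J}{Rq^J},\qquad \bar\chi(v)=[\chi(v)]_p .
\]
Call $v$ \emph{stable} if $\bar\chi(v-r)=\bar\chi(v)$. Since $\bar\chi$ is monotone, it is then constant on $[v-r,v]$. Let $\mu$ be the law of $[\zeta]_p$ for $\zeta\sim N(0,1)$.

\begin{claim}\label{cl:fix}
Let $v$ be an entry of $V^*$. There is a randomized map $\mathsf{Fix}$ such that $\mathsf{Fix}(v)$ has law $\mu$ and, with probability $1-O(1/R)$, the number $v$ is stable and $\mathsf{Fix}(v)=\bar\chi(v)$. The map can be implemented in $\poly(m,p)$ time, with outputs in $[-m,m]$ and total variation error at most $T^{-9}$.
\end{claim}

\begin{proof}
Add an independent variable uniform on $[0,1)$ to each of the $r$ summands of $v$. The new sum $v'$ satisfies $v\le v'\le v+r$. It is a sum of $r$ variables uniform on $[0,2q^J)$, with mean $rq^J$ and variance $rq^{2J}/3=R^2q^{2J}$. By Theorem~\ref{thm:clt}, $\chi(v')$ is within total variation distance $O(1/R)$ of $\zeta$.

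Next, $\chi(v')-\chi(v'-2r)=6R/q^J\le6\cdot2^{-p}/R$. The probability that $\zeta$ lies this close above a multiple of $2^{-p}$ is $O(1/R)$. So with probability $1-O(1/R)$ the function $\bar\chi$ is constant on $[v'-2r,v']$. In that case $v$ is stable and $\bar\chi(v)=\bar\chi(v')$. In particular, the law $\nu$ of $\bar\chi(v)$ is within $O(1/R)$ of $\mu$.

Given $z=\bar\chi(v)$, let $\mathsf{Fix}$ return $z$ with probability $(1-1/R)\min(1,\mu(z)/\nu(z))$. Otherwise let it return a sample from the law proportional to $\mu-(1-1/R)\min(\mu,\nu)$. The output has law $\mu$, and the second case has probability $O(1/R)$.

For the implementation, $\nu(z)$ is the probability that a sum of uniform integers lies in an interval. It can be computed exactly by inclusion--exclusion with $O(r)$ terms. The support of $\nu$ lies in $[-3R,3R]$, where $\mu(z)\ge2^{-p-O(r)}$, so polynomial precision suffices for the ratios. The second case is done by rejection sampling from $\mu$. Each trial succeeds with probability at least $1/R$, so $O(R\log T)$ trials suffice. The error from clipping is negligible because $\log T\le m^{1/30}$.
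\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lpn}]
Compute $V$, and apply $\mathsf{Fix}$ independently to each entry to get a matrix $Z$. Mark a position $e$ if $V_e$ is not stable or $Z_e\ne\bar\chi(V_e)$. If some column has more than $c_3m/R$ marks, where $c_3$ is a large absolute constant, set $M=0$. Otherwise set
\[
M_e=\begin{cases}Z_e&\text{if $e$ is marked,}\\ \chi(2W_e)&\text{otherwise.}\end{cases}
\]
All of this takes $\poly(m,n,p)$ time.

\emph{Indistinguishability.}
At an unmarked position we have $2W_e\in[V_e-r,V_e]$, so $[M_e]_p=\bar\chi(V_e)=Z_e$. Thus $[M]_p=Z$ unless some column has too many marks. In either case $[M]_p$ is a randomized function of $V$ alone, and it is computed by a circuit of size $T^{O(1)}$. By Lemma~\ref{lm:digits}, applying this function to $V^*$ instead changes the acceptance probability of a size-$T$ circuit by at most $1/(2T)$.

With $V^*$, the positions are marked independently, each with probability $O(1/R)$. By a Chernoff bound, some column has too many marks with probability at most $ne^{-m/R}$. The entries of $Z$ are independent with law $\mu$, up to a total error of $mnT^{-9}$. These two errors add up to at most $1/(2T)$.

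\emph{Multiplication.}
If $M\ne0$, then
\[
M=\frac{2W-rq^J\,\mathbf 1\mathbf 1^T}{Rq^J}+E,
\]
where $E$ has $O(m/R)$ non-zero entries in each column. All entries have denominator $2^pRq^J$ and $O(p+\log m)$ bits. So it suffices to multiply by $W$.

Write $x$ as an integer combination of $O(p)$ vectors in $\{0,1\}^n$, each supported within the support of $x$. Let $x'$ be one of them. For each $t$, the concatenation $[F^{t,1}\mid\dots\mid F^{t,r}]$ is a digit matrix with $rn$ columns, because all blocks share the same $a_i$. Applying it to $r$ stacked copies of $x'$ gives $\sum_uF^{t,u}x'$. By Lemma~\ref{lm:fast} this takes $\tilde O(m+r\,\nnz(x)\,m/b)$ time, and $r/b\le3/R$. There are $J=O(p+\log m)$ values of $t$, so the bound for $Mx$ follows. The bound for $M^Ty$ follows in the same way from the second part of Lemma~\ref{lm:fast}, with $n'=rn$.
\end{proof}

\subsection{Choosing the parameters}

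The next two lemmas are proved in Sections~\ref{sec:codes} and~\ref{sec:lattices}.

\begin{lemma}\label{lm:codes}
Under Assumption D there is $\gamma'\in(0,1)$ such that $\LPN_2(k,(1-2w/k)^w)$ is $2^{\gamma'w}$-hard, for all large $k$ and all $w$ with $k^{2/3}\le w\le k/10^4$.
\end{lemma}

\begin{lemma}\label{lm:lattices}
Under Assumption L there are $\gamma'\in(0,1)$ and $q_0$ such that $\LPN_q(k,e^{-2\pi k/q^2}/q)$ is $2^{\gamma'k}$-hard, for all large $k$ and all primes $q$ with $q_0\le q\le k/4$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T=m^C$. Suppose that $k=\Gamma\log m$ with $\Gamma\ge2$, and take
\begin{equation}\label{eq:ell}
\ell=\left\lfloor\frac{\log m}{1000\,q\log\Gamma}\right\rfloor .
\end{equation}
Then $q\ell\le k$, and the bound $\binom{k+D}{D}\le(2ek/D)^D$ for $D\le k$ gives $K\le m^{1/20}$. It remains to choose $k$, $q$ and $\rho$ so that LPN is $T^{c_0}$-hard and the last condition in~\eqref{eq:conditions} holds. Below, $\kappa$ is a large constant and $m$ is large in terms of $\kappa$. Implied constants may depend on $\gamma'$, but not on $\kappa$ or $C$.

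Under Assumption D, take $q=2$, $w=\lceil c_0C\log m/\gamma'\rceil$ and $k=\lceil\kappa C^2\rceil w$. Since $C\le(\log m)^{1/4}$, we have $k^{2/3}\le w\le k/10^4$. Lemma~\ref{lm:codes} gives $T^{c_0}$-hardness, and
\[
\log\frac1\rho=O\!\left(\frac{w^2}{k}\right)=O\!\left(\frac{\log m}{\kappa C}\right),\qquad \log R=\Omega\!\left(\frac{\log m}{\log(\kappa C)}\right).
\]

Under Assumption L, take $k=\lceil c_0C\log m/\gamma'\rceil$ and a prime $q\in[\kappa C,2\kappa C]$. Lemma~\ref{lm:lattices} gives $T^{c_0}$-hardness. The value of $\ell$ in~\eqref{eq:ell} tends to infinity with $m$, and $\log\Gamma=O(\log q)$. Hence
\[
\log\frac1\rho=O\!\left(\frac{\log m}{\kappa^2C}\right)+\log q,\qquad \log R=\Omega(\ell\log q)=\Omega\!\left(\frac{\log m}{\kappa C}\right).
\]

In both cases $1/\rho\le\sqrt R$ once $\kappa$ is large enough. Also $c_1q\sqrt{\log T}\le\poly(\log m)\le\sqrt R$. So~\eqref{eq:conditions} holds, and Theorem~\ref{thm:lpn} applies with $R\ge m^\delta$.
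\end{proof}

\section{Hardness from Decoding Random Linear Codes}\label{sec:codes}

\begin{proof}[Proof of Lemma~\ref{lm:codes}]
Write $\approx$ for $2^{\Omega(w)}$-indistinguishability. Since $w\ge k^{2/3}$, this relation is preserved by reductions of size $\poly(k)$. Call a random vector \emph{sparse} if its coordinates are independent and equal to $1$ with probability $w/k$. Assumption D has two standard consequences.

\begin{enumerate}
\item[(a)] If $A\in\F_2^{3k\times k}$ and $s\in\F_2^k$ are uniform, and $e$ is uniform of weight $w$, then $(A,As+e)\approx$ uniform.
\item[(b)] If $2k\le N\le3k$, the matrix $A'\in\F_2^{N\times(k+1)}$ is uniform, and $z\in\F_2^N$ is sparse, then $(A',z^TA')\approx$ uniform.
\end{enumerate}

For (a), given $(H,He)$, output a random basis $A$ of the kernel of $H$ and a random preimage of $He$. Uniform matrices of these shapes have full rank except with probability $O(2^{-k})$.

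For (b), let $k'=\lceil(k+1)/2\rceil$. The first $3k'$ coordinates of $z$ have weight in $[w,2w]$ except with probability $2^{-\Omega(w)}$, and given this weight they are uniform. Apply Assumption D with $k'$, discard any surplus row of $H$, and add the independent contribution of the remaining coordinates of $z$.

Let $S=\lfloor2^{\gamma'w}\rfloor$. Given $(A,y)$, draw independent sparse vectors $z_1,\dots,z_S$ and form the pairs $(z_i^TA,\,z_i^Ty)$. If $y$ is uniform, then by (b) with $A'=[A\mid y]$ we can replace these pairs by uniform pairs, one at a time.

If $y=As+e$, the $i$-th pair is $(a_i,\langle a_i,s\rangle+\langle z_i,e\rangle)$ with $a_i=z_i^TA$. Fix $s$ and $e$. The bit $\langle z_i,e\rangle$ has bias $(1-2w/k)^w$, and it depends only on the coordinates of $z_i$ in the support of $e$. Apply (b) to the $3k-w$ rows of $A$ outside this support, ignoring the extra column. This lets us replace the $a_i$, one at a time, by uniform vectors independent of the noise bits. The result is a list of $S$ samples of $\LPN_2(k,(1-2w/k)^w)$.

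By (a), the two choices of $y$ are indistinguishable. So the LPN samples are joined to the uniform pairs by $2S+1$ steps, and each step has a reduction of size $S\cdot\poly(k)$. If $\gamma'$ is small enough, a circuit of size $2^{\gamma'w}$ has total advantage at most $(2S+1)2^{-\Omega(w)}\le2^{-\gamma'w}$.
\end{proof}

\section{Hardness from Worst-Case Lattice Problems}\label{sec:lattices}

Regev's theorem is stated for $q>2\sqrt k$, so we cannot apply it directly. We keep its quantum step and redo its classical step. Let $\varrho_\sigma(v)=e^{-\pi\|v\|^2/\sigma^2}$. Let $D_{L,\sigma}$ be the distribution on $L$ proportional to $\varrho_\sigma$, and let $L^*$ be the dual lattice. We use the following facts from~\cite{Regev}, valid for every lattice $L$ of large dimension $k$.

\begin{enumerate}
\item[(R1)] We have $\lambda_1(L^*)\lambda_k(L)\ge1$. If $t\sqrt k<\lambda_1(L)$, then $\sum_{v\in L\setminus\{0\}}\varrho_t(v)\le2^{-k}$. A sample of $D_{L,\sigma}$ has length at most $\sigma\sqrt k$ except with probability $2^{-k}$. (Section 2, following Banaszczyk.)
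\item[(R2)] If $\sigma>2^{2k}\lambda_k(L)$, one can sample within total variation distance $2^{-\Omega(k)}$ of $D_{L,\sigma}$ in polynomial time. (Lemma 3.2.)
\item[(R3)] Let $d<\lambda_1(L^*)/2$. Suppose an oracle, given any $x$ within distance $d$ of $L^*$, returns the coefficients modulo $q$ of the closest vector of $L^*$. Then a polynomial-time quantum algorithm using this oracle samples within distance $2^{-\Omega(k)}$ of $D_{L,\sqrt k/(\sqrt2d)}$. (Lemmas 3.5 and 3.14.)
\item[(R4)] If $\sigma\ge\sqrt{2k}/\lambda_1(L^*)$, then $k^2$ samples of $D_{L,\sigma}$ contain $k$ linearly independent vectors except with probability $2^{-\Omega(k)}$. (Lemma 2.11 and Corollary 3.16.)
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lm:lattices}]
Put $\beta_0=e^{-2\pi k/q^2}$, $\rho=\beta_0/q$ and $S=2^{\gamma'k}$. Suppose that $\LPN_q(k,\rho)$ is not $S$-hard. We construct a circuit that contradicts Assumption L.

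\medskip\noindent
\emph{Finding the secret.}
Suppose we have LPN samples with an arbitrary secret $z$. To test whether $z_t=g$, add a fresh uniform $u\in\F_q$ to the $t$-th coordinate of each $a$, and add $ug$ to its label. The result is a list of LPN samples if the guess is right, and a list of uniform pairs if it is wrong. Adding $\langle a,z'\rangle$ to all labels, for one uniform $z'$, makes the secret uniform. So $O(S^2k)$ independent runs of the distinguisher decide each guess reliably. We obtain a circuit of size $S_1=S^{O(1)}\poly(k)$ that uses at most $S_1$ samples and finds any secret with probability at least $0.9$.

\medskip\noindent
\emph{From lattice samples to LPN samples.}
Suppose that
\begin{equation}\label{eq:wide}
\sigma\ge4q\sqrt k\,\lambda_k(L),
\end{equation}
and put $d=\sqrt{2k}/\sigma$. By (R1) we have $\sigma\ge4q\sqrt k/\lambda_1(L^*)$, so $d<\lambda_1(L^*)/2$. Let $x=y+e$, where $y\in L^*$ and $\|e\|\le d$.

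Let $A$ be the basis matrix of $L$. Let $z=A^Ty\bmod q$ be the coefficient vector of $y$ in the dual basis. For $v\in L$ let $a(v)=A^{-1}v\bmod q$, so that $\langle v,y\rangle\equiv\langle a(v),z\rangle\pmod q$. For each $a\in\F_q^k$, Poisson summation over $Aa+qL$ gives
\[
\sum_{v:\,a(v)=a}\varrho_\sigma(v)\,e^{2\pi i\langle v,e\rangle/q}=\frac{\sigma^k}{q^k\det L}\sum_{w\in L^*}e^{2\pi i\langle Aa,w\rangle/q}\,\varrho_{q/\sigma}(w-e).
\]
The term $w=0$ equals $\beta:=\varrho_{q/\sigma}(e)$, and $\beta\ge\beta_0$. For $w\ne0$ we have $\|w-e\|\ge\|w\|/2$. So by (R1) with $t=2q/\sigma$, the other terms have total absolute value at most $2^{-k}$. The same formula with $e=0$ gives the normalization. For $v\sim D_{L,\sigma}$ we conclude that
\begin{equation}\label{eq:poisson}
\Pr[a(v)=a]=q^{-k}\big(1+O(2^{-k})\big),\qquad
\expect\big[\mathbf 1_{a(v)=a}\,e^{2\pi i\langle v,x\rangle/q}\big]=q^{-k}\big(\beta\,e^{2\pi i\langle a,z\rangle/q}+O(2^{-k})\big).
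\end{equation}

Fix $\theta\in[0,1]$. Given $v$, choose a label $\xi\in\F_q$ with probability $\frac1q\big(1+\theta\cos(2\pi(\langle v,x\rangle-\xi)/q)\big)$. By~\eqref{eq:poisson}, the pair $(a(v),\xi)$ takes the value $(a,\xi)$ with probability
\[
q^{-k-1}\Big(1+\theta\beta\cos\big(2\pi(\langle a,z\rangle-\xi)/q\big)+O(2^{-k})\Big).
\]
Now multiply the pair by a uniform non-zero element of $\F_q$. This replaces the cosine by $1$ when $\xi=\langle a,z\rangle$, and by $-1/(q-1)$ otherwise. The result is within total variation distance $O(2^{-k})$ of a sample of $\LPN_q(k,\theta\beta/(q-1))$ with secret $z$. The bias equals $\rho$ when $\theta=\rho(q-1)/\beta$, and this value lies in $[0,1]$.

\medskip\noindent
\emph{Building the oracle.}
We do not know $\beta$, so we try every multiple $\theta$ of $1/(100S_1)$ in $[0,1]$. For the best of these, $S_1$ samples are within total variation distance $0.01+O(S_12^{-k})\le0.1$ of samples with bias $\rho$, provided that $\gamma'$ is small. That trial finds $z$ with probability at least $0.8$.

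Repeat every trial $\Pi$ times, where $\Pi=\poly(k)$ is chosen below. To select among the resulting candidates $z'$, use fresh samples to estimate
\[
\expect\,\cos\big(2\pi(\langle v,x\rangle-\langle a(v),z'\rangle)/q\big),
\]
and keep the candidate with the largest estimate. By~\eqref{eq:poisson} this expectation is $\beta+O(2^{-k})$ if $z'=z$, and $O(2^{-k})$ otherwise. For large $q_0$ we have $\beta_0\ge2^{-k/2}$. So by Hoeffding's inequality, $\Pi\cdot\poly(k)/\beta_0^2$ samples make the overall failure probability $2^{-\Omega(\Pi)}$.

The oracle queries in (R3) have $\poly(k)$ bits. Choose $\Pi$ large enough for a union bound over all of them. Then, except with probability $2^{-k}$, one fixed choice of samples and coins gives a deterministic circuit that is correct on every valid query. Its size, and the number of samples it uses, are at most some $N=(S/\beta_0)^{O(1)}\poly(k)$. We may assume $N\ge k^2$.

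\medskip\noindent
\emph{Iterating.}
We have $\sqrt k/(\sqrt2d)=\sigma/2$. So whenever~\eqref{eq:wide} holds, $N$ samples of $D_{L,\sigma}$ give an oracle, and $N$ applications of (R3) with this oracle give $N$ samples of $D_{L,\sigma/2}$.

Start from (R2), with $\sigma$ equal to $2^{2k+1}$ times the length of the longest basis vector. Halve $\sigma$ until it is below $1$, which takes $\poly(k)$ rounds. From all the lattice vectors produced, greedily select the shortest $k$ that are linearly independent.

The rounds are correct as long as~\eqref{eq:wide} holds. Hence some round produces samples of width between $2q\sqrt k\,\lambda_k(L)$ and $4q\sqrt k\,\lambda_k(L)$. By (R1) and (R4), these include $k$ independent vectors of length at most $4qk\,\lambda_k(L)\le k^2\lambda_k(L)$. Later rounds cannot make the output worse.

The whole circuit has size $N^2\poly(k)$, and it fails with probability at most $N\poly(k)\,2^{-\Omega(k)}$. Since $\log N=O(\gamma'+q_0^{-2})\,k+O(\log k)$, choosing $\gamma'$ small and $q_0$ large contradicts Assumption L.
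\end{proof}

\section{Discussion}

We have shown that, for any fixed polynomial bound on the running time of an application, a Gaussian matrix can be replaced by one with polynomially faster products. The guarantee covers every entry of the matrix and adaptively chosen vectors. It follows from either a decoding assumption or a worst-case lattice assumption.

The dependence of $\delta$ on $C$ comes from the dimension of the LPN secret. To resist circuits of size $m^C$, the secret needs $\Omega(C\log m)$ bits. The rank bound of Claim~\ref{cl:rank} then limits the groups in Lemma~\ref{lm:fast} to $m^{O(1/\log C)}$ columns. We do not know how to obtain an exponent independent of $C$, or near-linear time for square matrices, from these assumptions.

\end{document}
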